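\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Extend}{\textnormal{\textsc{Extend}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}{Open Problem}

\title{Trade-Offs for Fully Dynamic Matching\\ via a Primal-Dual Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad and Khanna (SODA 2022) proved that, for every integer $k\ge 0$, an almost $\alpha(k)$-approximate matching of a fully dynamic graph can be maintained in $\Ot(\min\{\Delta^{1/(k+1)},m^{1/(2k+2)}\})$ worst-case update time, where $\alpha(k)$ falls from $1$ towards $1/2$ as $k$ grows. Their proof analyzes the hierarchical edge-degree constrained subgraph (HEDCS). It uses linear programs solved by computer for $k=2,3$, a separate induction for large $k$, and the Lov\'asz Local Lemma and dependent rounding for non-bipartite graphs.

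We give a short proof that can be checked by hand. We replace the HEDCS by a sparse fractional matching paired with a partial fractional vertex cover. The approximation ratio then comes from one elementary inequality between quadratic functions, and the only tail bound we need is Markov's inequality. The ratios also improve. In general graphs we obtain:
\begin{itemize}
\item $\alpha(0)=1$ and $\alpha(1)=2/3$, as before.
\item $\alpha(2)=8/13>.615$ and $\alpha(3)=25/44>.568$. The earlier bounds were $.609$ and $.532$, or $.612$ and $.563$ in bipartite graphs.
\item $\alpha(k)>1/2+2^{-k-2}$ for every $k$. The earlier advantage over $1/2$ was doubly exponentially small in $k$.
\end{itemize}
\end{abstract}

\section{Introduction}

In the \emph{fully dynamic matching} problem, edges are inserted into and deleted from a graph $G$ one at a time. An algorithm has to keep a large matching of the current graph while spending little time on each update. We write $n$ for the number of vertices, and $m$ and $\Delta$ for fixed upper bounds on the number of edges and the maximum degree. A matching is \emph{$\alpha$-approximate} if it has at least $\alpha$ times as many edges as a maximum matching.

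Several points on the trade-off between approximation and update time were first reached by unrelated methods. Baswana, Gupta, and Sen~\cite{BGS11} obtained ratio $1/2$ in $O(\log n)$ amortized time by choosing mates at random. Gupta and Peng~\cite{GP13} obtained ratio $1-\epsilon$ in $O_\epsilon(\min\{\Delta,m^{1/2}\})$ time by periodic recomputation. Bernstein and Stein~\cite{BS15,BS16} introduced the edge-degree constrained subgraph (EDCS) and used it to obtain ratio $2/3-\epsilon$ in $O_\epsilon(m^{1/4})$ amortized time; see \cite{GSSU22,Kis22} for worst-case bounds. Behnezhad, \L\k{a}cki, and Mirrokni~\cite{BLM20} used short augmenting paths to beat $1/2$ in $\Ot(\Delta^\delta)$ time for any fixed $\delta>0$.

Behnezhad and Khanna~\cite{BK22} placed these results on a single curve, indexed by an integer $k$, and found new points at $k=2$ and $k=3$. As far as we know, theirs is the only proof of these two points. Its constants are values of large factor-revealing linear programs, and it needs further arguments for large $k$ and for non-bipartite graphs. We give a single elementary argument for their whole theorem, in the following stronger form.

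\begin{theorem}\label{thm:main}
Let
\[
\alpha(0)=1,\qquad \alpha(1)=\frac23,\qquad \alpha(2)=\frac8{13},\qquad
\alpha(k)=\frac{1}{2-\frac{48}{25}\,2^{-k}}\quad\text{for }k\ge3 .
\]
For every integer $k\ge0$ and every $\epsilon>0$, a randomized algorithm maintains a matching of a fully dynamic graph, not necessarily bipartite, in worst-case update time
\[
\min\{\Delta^{1/(k+1)},\,m^{1/(2k+2)}\}\cdot\poly(k,1/\epsilon,\log n).
\]
Against an oblivious adversary, the matching is $(\alpha(k)-\epsilon)$-approximate with high probability after each update.
\end{theorem}

Table~\ref{table:results} compares these ratios with those in Theorem~1.1 of \cite{BK22}. Since $\alpha(k)>1/2+2^{-k-2}$, the choice $k=\lceil1/\delta\rceil$ gives ratio $1/2+2^{-O(1/\delta)}$ in time $\Ot(\min\{\Delta^\delta,m^{\delta/2}\})$. The choice $k=\lceil\log_2\Delta\rceil$ gives ratio $1/2-\epsilon$ in time $\poly(1/\epsilon,\log n)$.

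\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
$k$ & Update time & Ratio in \cite{BK22} & Ratio here\\ \hline
$0$ & $\Ot(\min\{\Delta,m^{1/2}\})$ & $1$ & $1$\\
$1$ & $\Ot(\min\{\Delta^{1/2},m^{1/4}\})$ & $2/3$ & $2/3$\\
$2$ & $\Ot(\min\{\Delta^{1/3},m^{1/6}\})$ & $.609$ ($.612$ bipartite) & $8/13>.615$\\
$3$ & $\Ot(\min\{\Delta^{1/4},m^{1/8}\})$ & $.532$ ($.563$ bipartite) & $25/44>.568$\\
any fixed $k$ & $\Ot(\min\{\Delta^{1/(k+1)},m^{1/(2k+2)}\})$ & $1/2+2^{-2^{O(k)}}$ & $>1/2+2^{-k-2}$\\
$\lceil\log_2\Delta\rceil$ & $\Ot(1)$ & $1/2$ & $1/2$\\ \hline
\end{tabular}
\caption{The trade-off. Each ratio is attained up to an arbitrarily small constant $\epsilon$.}
\label{table:results}
\end{table}

\subsection{Overview of Techniques}

We keep the architecture of \cite{BK22}. There are $k$ levels. Each level samples the edges it receives, adds a few of them to a sparse graph $H$, and passes on only the edges that $H$ does not yet account for. Later levels receive fewer edges, so they can be rebuilt more often. What we change is the meaning of ``account for.'' In \cite{BK22} the rule is a degree threshold, the same at every level, and the difficulty is to determine afterwards what ratio it yields. We fix the ratio first and derive a rule for each level from it.

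\paragraph{The invariant.}
Let $1/\rho$ be the target ratio. Give every edge of $H$ a small weight $1/\beta$ and every vertex a capacity of $\rho$. Each vertex $v$ also has a \emph{deficit} $p_v\in[0,1]$, where $1-p_v$ is its value in a partial fractional vertex cover. We require that the weight of $H$ pays for this cover. An edge $uv$ can be dropped once it is covered, that is, once $p_u+p_v\le1$.

Suppose that in the end every vertex $v$ has $p_v$ units of capacity left. We can then put weight $p_u+p_v-1$ on each uncovered edge $uv$ of a maximum matching. This brings the total weight up to the size of that matching without exceeding any capacity, and so gives ratio $1/\rho$. Odd cycles are harmless, because all the large weights lie on one matching.

At earlier levels a vertex must keep more capacity free, namely $p_v+f_i(p_v)$ after level $i$. The \emph{reserve} $f_i$ shrinks from level to level, and the capacity it releases is what lets the next level pay for its own increase of the cover. One inequality between $f_{i-1}$ and $f_i$ guarantees this. For example, the ratio $8/13$ comes from the three functions $5x/8$, $x^2/2$, and $0$.

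\paragraph{Maintaining the invariant.}
We hash the vertices into $N$ buckets, with $N$ about $1/\epsilon$ times the matching size. This gives the bounds in $\Delta$ and in $m$ at once, and lets us rebuild each level on a fixed timetable. A level is built by a local search that reads random edges and stops at a random time. We analyze it in expectation only, and output the best of several independent copies.

\paragraph{Origins of the ideas.}
Besides the levels and their sampling rates, we take from \cite{BK22} the device of leaving deleted edges in $H$ until the next rebuild. The local search is a variant of the one for the EDCS~\cite{BS16}, and running it on random edges is due to Bernstein~\cite{Ber20}. Our potential is of Rosenthal's type~\cite{Ros73}, and the random stopping time is the online-to-batch conversion of learning theory~\cite{HW95}. The hashing step is from \cite{AKL16,Kis22}. Checking odd-set constraints through small edge weights is standard in stochastic matching; see, e.g., \cite{AKL17}.

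The invariant comes from online matching. Wang and Wong~\cite{WW15} bound the load of a vertex in terms of its cover value, and Bosek et al.~\cite{BGPZ26} tie the two together under edge arrivals in forests. Kim~\cite{Kim26} applies the algorithm of \cite{WW15} to dynamic matching under vertex updates. Closest to our use of levels are two papers on batched arrivals. Lee and Singla~\cite{LS17} obtain ratio $2/3$ for two batches of bipartite edges and $1/2+2^{-O(s)}$ for $s$ batches. Feng and Niazadeh~\cite{FN21} use a different polynomial regularizer for each batch of vertices. Our contribution is the inequality~\eqref{eq:dom}, its explicit solutions, and their use in place of the HEDCS. We use no result of \cite{BK22}, and we prove nothing about the HEDCS itself.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and lists the standard tools we use. Section~\ref{sec:cert} defines the invariant and proves all its properties in a static setting. Section~\ref{sec:dyn} gives the dynamic algorithm and proves Theorem~\ref{thm:main}.

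\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are simple, and we identify them with their edge sets. The size of a maximum matching of $G$ is $\mu(G)$. The graph after $t$ updates is $G_t$, and $G_0$ is empty; a nonempty initial graph can be inserted during preprocessing. We assume without loss of generality that $1/\epsilon$ is an integer and at least $3$, and we set $\beta:=1/\epsilon^2$.

\paragraph{Oblivious adversary and worst-case update time.}
The update sequence is fixed before the algorithm makes any random choice. ``With high probability'' means with probability at least $1-n^{-c}$ for any desired constant $c$. Our time bounds hold for every outcome of the random choices, after $n\cdot\poly(k,1/\epsilon,\log n)$ preprocessing. As is usual when matchings are rebuilt in the background, the output is a pointer to a stored matching of the current graph, and an update may redirect this pointer.

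\paragraph{Tools.}
We store sets of edges in balanced search trees. Such a tree can be made persistent~\cite{DSST89}, so that old versions remain readable, at logarithmic worst-case cost per operation. We also use the following two results.

\begin{proposition}[Edmonds~\cite{Edm65}]\label{prop:edmonds}
Put nonnegative weights on the edges of a graph $K$. Suppose that the weight at each vertex is at most $1$, and that the weight inside each vertex set $S$ of odd size is at most $(|S|-1)/2$. Then the total weight is at most $\mu(K)$.
\end{proposition}

\begin{proposition}[Duan and Pettie~\cite{DP14}]\label{prop:static}
A $(1-\epsilon)$-approximate matching of a graph $K$ can be computed deterministically in time $O(|K|\,\epsilon^{-1}\log\epsilon^{-1})$.
\end{proposition}

\section{Certificates with Reserves}\label{sec:cert}

All graphs in this section are on a fixed set of $N$ vertices.

\subsection{Basic Definitions}

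A \emph{reserve} is a function $f(x)=c_1x+c_2x^2$ on $[0,1]$ with $c_1,c_2\ge0$. Every reserve is nondecreasing and convex. Fix a \emph{capacity} $\rho\in[1,2]$.

\begin{definition}[Certificate]\label{def:cert}
Let $f$ be a reserve. An \emph{$f$-certificate} is a pair $(H,p)$, where $H$ is a graph and $p$ gives each vertex $v$ a \emph{deficit} $p_v\in[0,1]$, such that:
\begin{enumerate}[label=$(\roman*)$]
\item $\deg_H(v)/\beta+p_v+f(p_v)\le\rho$ for every vertex $v$.
\item $|H|/\beta\ge\sum_v(1-p_v)$.
\end{enumerate}
An edge $uv$ is \emph{open} for $(H,p)$ if $uv\notin H$ and $p_u+p_v>1+3/\beta$.
\end{definition}

By $(i)$, the graph $H$ has maximum degree at most $2\beta$, so $|H|\le N\beta$.

\begin{definition}[Schedule]\label{def:schedule}
For reserves $F$ and $f$, write $F\succ f$ if $F\ge f$ on $[0,1]$ and
\begin{equation}\label{eq:dom}
\bigl(F(x)-f(a)\bigr)\bigl(F(y)-f(b)\bigr)\ge(x-a)(y-b)
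\end{equation}
whenever $0\le a\le x\le1$, $0\le b\le y\le1$, and $a+b\ge1$. A \emph{$k$-schedule} is a sequence of reserves $f_0\succ f_1\succ\dots\succ f_k=0$. Its capacity is $\rho=1+f_0(1)$.
\end{definition}

With this capacity, $(\emptyset,\one)$ is an $f_i$-certificate for every $i$, where $\one$ gives every vertex deficit $1$. We now prove three lemmas. The first shows that a $0$-certificate yields ratio almost $1/\rho$. The second turns an $f_{i-1}$-certificate into an $f_i$-certificate with few open edges. The third provides $k$-schedules with $\rho=1/\alpha(k)$.

\subsection{Approximation Ratio of a Certificate}

\begin{lemma}\label{lem:apx}
Let $(H,p)$ be a $0$-certificate and let $G$ be any graph. Let $K$ consist of $H$ and all open edges of $G$. Then $\mu(K)\ge(1-2\epsilon)\,\mu(G)/\rho$.
\end{lemma}

\begin{proof}
Let $M^*$ be a maximum matching of $G$. Put weight $1/\beta$ on each edge of $H$. On each edge $uv\in M^*\cap K$, put an additional weight
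\[
z_{uv}:=\max\{0,\,p_u+p_v-1\}\le\min\{p_u,p_v\}.
\]
Set $z_{uv}:=0$ for $uv\in M^*\setminus K$. Such an edge is neither in $H$ nor open, so $p_u+p_v\le1+3/\beta$. By $(ii)$, the total weight is therefore at least
\[
\sum_{uv\in M^*}\bigl((1-p_u)+(1-p_v)+z_{uv}\bigr)\ge(1-3/\beta)\,|M^*|\ge(1-\epsilon)\,\mu(G).
\]

By $(i)$, the weight at a vertex $v$ is at most $\deg_H(v)/\beta+p_v\le\rho$. Now consider a vertex set of odd size $s$. If $s>1/\epsilon$, then $s-1\ge1/\epsilon$, and the weight inside the set is at most $\rho s/2\le(1+\epsilon)\rho\,(s-1)/2$. If $s\le1/\epsilon$, we count the edges of $M^*$ and of $H$ separately, and the weight inside is at most
\[
\frac{s-1}{2}+\frac1\beta\binom s2=\Bigl(1+\frac s\beta\Bigr)\frac{s-1}2\le(1+\epsilon)\,\frac{s-1}2 .
\]
So Proposition~\ref{prop:edmonds} applies after we divide all weights by $(1+\epsilon)\rho$. The lemma follows because $(1-\epsilon)/(1+\epsilon)\ge1-2\epsilon$.
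\end{proof}

\subsection{Extending a Certificate}

Let $F\succ f$. The procedure below takes an $F$-certificate $(H,p)$, a set of edges $U$, and an integer $r\ge1$. It builds a set $X\subseteq U\setminus H$ of new edges. Throughout the run, $H'$ denotes $H\cup X$, and $p'_v$ denotes the largest $x\in[0,p_v]$ with
\begin{equation}\label{eq:deficit}
\deg_{H'}(v)/\beta+x+f(x)\le\rho .
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1:} $\Extend(H,p,U,f,r)$
\begin{enumerate}[itemsep=2pt,topsep=4pt]
\item Set $X\gets\emptyset$. Choose $L$ uniformly from $\{0,1,\dots,\lfloor|U|/r\rfloor\}$.
\item Repeat $L$ times: draw an edge $uv$ uniformly from $U$, with replacement. If $uv$ is open for $(H',p')$, then:
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item Insert $uv$ into $X$.
\item Go through the edges of $X$ at $u$ or $v$. Remove each one whose endpoints, when it is examined, have deficits $p'$ summing to less than $1$.
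\end{enumerate}
\item Return $(H',p')$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:extend}
$\Extend$ returns an $f$-certificate $(H',p')$ with $H\subseteq H'\subseteq H\cup U$ and $p'\le p$. Moreover:
\begin{enumerate}[label=$(\alph*)$]
\item Each edge belongs to $H'\setminus H$ with probability at most $1/r$.
\item The expected number of edges of $U$ that are open for $(H',p')$ is at most $rN\beta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p_v(j)$ for the value of $p'_v$ when $\deg_X(v)=j$. It is nonincreasing in $j$, and $p_v(0)=p_v$ because $f\le F$. If $p_v(j)\ge1/\beta$, then $x=p_v(j)-1/\beta$ satisfies \eqref{eq:deficit} with one more edge at $v$, because $f$ is nondecreasing. In that case $p_v(j+1)$ exists, and
\begin{equation}\label{eq:lip}
p_v(j+1)\ge p_v(j)-1/\beta .
\end{equation}
Both endpoints of an open edge have deficit greater than $3/\beta$. So $p'$ is always defined, and $(H',p')$ always satisfies $(i)$ for $f$. Also, an insertion lowers deficits only at its own endpoints, and a removal never lowers a deficit. Hence, at the end of each iteration,
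\begin{equation}\label{eq:tight}
p'_u+p'_v\ge1\qquad\text{for all }uv\in X .
\end{equation}

\emph{Property $(ii)$.} Consider the final state, and let $d_v:=\deg_X(v)/\beta$ and $\delta_v:=p_v-p'_v$. If $\delta_v>0$, then \eqref{eq:deficit} holds with equality at $x=p'_v$. Comparing this equality with $(i)$ for $(H,p)$ gives
\[
d_v-\delta_v\ge F(p_v)-f(p'_v)\ge0 .
\]
In particular, $d_v\ge\delta_v$ for every $v$. We claim that every $uv\in X$ satisfies
\[
(d_u-\delta_u)(d_v-\delta_v)\ge\delta_u\delta_v,\qquad\text{or equivalently,}\qquad\frac{\delta_u}{d_u}+\frac{\delta_v}{d_v}\le1 .
\]
This is clear if $\delta_u\delta_v=0$. Otherwise it follows from \eqref{eq:dom} with $(x,y,a,b)=(p_u,p_v,p'_u,p'_v)$, which applies by \eqref{eq:tight}. Now sum the second form over $X$. Vertex $v$ appears in $\beta d_v$ terms, so we get $\beta\sum_v\delta_v\le|X|$. Together with $(ii)$ for $(H,p)$, this is $(ii)$ for $(H',p')$.

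\emph{Part $(a)$.} There are at most $|U|/r$ draws, and each picks a given edge with probability at most $1/|U|$.

\emph{Part $(b)$.} Consider the potential
\[
\Phi:=\sum_v\sum_{j=1}^{\deg_X(v)}p_v(j)\;-\;|X| .
\]
It starts at $0$, and always $\Phi\le2|X|-|X|\le N\beta$. By \eqref{eq:lip}, inserting an open edge raises $\Phi$ by more than $(1+3/\beta)-2/\beta-1=1/\beta$. Removing an edge $uv$ raises $\Phi$ by $1-p'_u-p'_v>0$. So there are at most $N\beta^2$ insertions, however long the loop runs.

We may assume $U\neq\emptyset$. Imagine that the loop runs forever, and let $Y_j$ be the number of open edges in $U$ after $j$ draws. Given the past, the next draw causes an insertion with probability $Y_j/|U|$. Hence $\sum_{j\ge0}\E[Y_j]\le|U|\,N\beta^2$. Since $L$ is independent of the draws and uniform on more than $|U|/r$ values, $\E[Y_L]\le rN\beta^2$.
\end{proof}

\subsection{Explicit Schedules}

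\begin{lemma}\label{lem:schedule}
For every $k\ge0$ there is a $k$-schedule of capacity $1/\alpha(k)$.
\end{lemma}

\begin{proof}
For $k=0,1,2,3$ we use, respectively,
\[
0;\qquad\quad
\frac x2\succ0;\qquad\quad
\frac{5x}8\succ\frac{x^2}2\succ0;\qquad\quad
\frac{19x}{25}\succ\frac x4+\frac{x^2}2\succ\frac{x^2}2\succ0 .
\]
For $k\ge4$, take the $(k-1)$-schedule, which starts with a linear function $cx$, and put $(1+c)x/2$ in front of it. This halves $2-\rho$. The capacities are thus $1$, $3/2$, $13/8$, and $2-\frac{48}{25}2^{-k}$ for $k\ge3$, as required.

In each pair $F\succ f$ above it is clear that $F\ge f$, so it remains to check \eqref{eq:dom}. We may assume $a<x$ and $b<y$. Then \eqref{eq:dom} says that $\sigma(a,x)\,\sigma(b,y)\ge1$, where
\[
\sigma(a,x):=\frac{F(x)-f(a)}{x-a}=\frac{F(x)-f(x)}{x-a}+\frac{f(x)-f(a)}{x-a}\ge0 .
\]
Both summands are nondecreasing in $a$, the second by convexity. So we may also assume $a+b=1$. Let $w:=ab$, and note that $0<w\le1/4$.

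\emph{The pair $x^2/2\succ0$.} We have $0<(x-a)+(y-b)=x+y-1\le xy$. By the AM--GM inequality, $(x-a)(y-b)\le(xy)^2/4=F(x)F(y)$.

\emph{The pair $x/4+x^2/2\succ x^2/2$.} Since $x-a\le x(1-a)=xb$,
\[
\sigma(a,x)=\frac{x}{4(x-a)}+\frac{x+a}2\ge\frac1{4b}+a=\frac{1+4w}{4b}.
\]
Likewise $\sigma(b,y)\ge(1+4w)/(4a)$. The product is at least $(1+4w)^2/(16w)\ge1$.

\emph{The pairs with $F(x)=Cx$.} Here $\sigma(a,x)=C+(Ca-f(a))/(x-a)$ is nonincreasing in $x$, so we may take $x=y=1$. The right side of \eqref{eq:dom} is then $w$. For $f(x)=c_1x+c_2x^2$, the left side minus the right side is
\[
\bigl(C-f(a)\bigr)\bigl(C-f(b)\bigr)-w=C(C-c_1-c_2)+(2Cc_2+c_1^2+c_1c_2-1)\,w+c_2^2w^2 .
\]
In our three cases this equals
\[
\begin{array}{ll}
(1-c^2)(1/4-w)&\text{for }C=(1+c)/2\text{ and }f(x)=cx,\text{ where }0\le c<1,\\[3pt]
(1-4w)(5-4w)/64&\text{for }C=5/8\text{ and }f(x)=x^2/2,\\[3pt]
0.0076-0.0525\,w+w^2/4&\text{for }C=19/25\text{ and }f(x)=x/4+x^2/2 .
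\end{array}
\]
The first two are nonnegative because $w\le1/4$. The third is positive because $0.0525^2<0.0076$.
\end{proof}

\section{Maintaining Certificates in Fully Dynamic Graphs}\label{sec:dyn}

We first prove a version of Theorem~\ref{thm:main} with additive error and constant success probability. Section~\ref{sec:hash} removes both weaknesses.

\begin{theorem}\label{thm:additive}
Let $k\ge0$ and $D\ge1$. There is an algorithm that maintains a matching $M_t$ of a fully dynamic $N$-vertex graph $G_t$ with these guarantees:
\begin{itemize}
\item \textbf{Update time:} Every update takes $D^{1/(k+1)}\cdot\poly(k,1/\epsilon,\log(ND))$ time.
\item \textbf{Approximation:} For each fixed time $t$ with $|G_t|\le ND$, with probability at least $1/2$,
\[
|M_t|\ge\alpha(k)\,\mu(G_t)-14\epsilon N .
\]
\end{itemize}
\end{theorem}

\subsection{The Formal Algorithm}

Let $f_0\succ\dots\succ f_k$ be the schedule of Lemma~\ref{lem:schedule}, so that $\rho=1/\alpha(k)$. Let
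\[
T:=\lfloor\epsilon N/(k+1)^2\rfloor\qquad\text{and}\qquad R:=\lceil D^{1/(k+1)}\rceil .
\]
If $T=0$, then $N=\poly(k,1/\epsilon)$ and we can afford to apply Proposition~\ref{prop:static} after every update. So assume $T\ge1$. For $0\le i\le k+1$, define
\[
r_i:=R^{\,k+1-i},\qquad T_i:=T\,r_i,\qquad B_i:=8(k+1)\beta^2N\,r_i .
\]
These are the sampling parameter, the period, and the size limit of level $i$.

Each level $i\le k$ publishes read-only \emph{records}. A record is a triple $(H,p,U)$ with a time stamp $s$, where $(H,p)$ is an $f_i$-certificate, $U\subseteq G_s$, and $|U|\le B_i$. The graph $H$ may contain edges that have been deleted. Level $k+1$ publishes the output matching.

Level $0$ is the graph itself, kept in a persistent search tree. At each time $s$ its record is $(\emptyset,\one,U)$, where $U$ consists of the first $B_0$ edges of $G_s$, or all of them if there are fewer. Each level $i\ge1$ starts the following job whenever the time $s$ is a multiple of $T_i$.

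\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 2:} The job of level $i$ started at time $s$
\begin{enumerate}[itemsep=2pt,topsep=4pt]
\item Copy the newest record $(H,p,U)$ that level $i-1$ has published by time $s$. Apply to $U$ all updates made after the record's time stamp and up to time $s$, ignoring deletions of edges that are not in $U$.
\item If $i\le k$: compute $(H',p')\gets\Extend(H,p,U,f_i,r_i)$. Let $U'$ be the set of edges of $U$ that are in $H'$ or are open for $(H',p')$. If $|U'|>B_i$, \emph{truncate} $U'$ to $B_i$ edges. The result is the record $(H',p',U')$ with time stamp $s$.
\item If $i=k+1$: compute a $(1-\epsilon)$-approximate matching of $U$ by Proposition~\ref{prop:static}. Copy it edge by edge into a new search tree, skipping edges that are no longer in the graph. The result is this tree.
\end{enumerate}
\end{minipage}}
\end{center}

The work of a job is spread evenly over the next $T_i$ updates, and its result is published at time $s+T_i$. The jobs of time $0$ are an exception. Their results, $(\emptyset,\one,\emptyset)$ and the empty matching, are published at initialization. Thus the newest result of level $i\ge1$ always comes from a job that started at most $2T_i$ updates ago.

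When an edge is deleted from the graph, we remove it at once from the published matching and from the tree being filled in Step~3. So the output $M_t$ is always a matching of $G_t$. Step~1 leaves $U\subseteq G_s$, so by Lemma~\ref{lem:extend} the result of Step~2 is indeed a record of level $i$.

\subsection{The Approximation Ratio}

Fix a time $t$ with $|G_t|\le ND$. The matching $M_t$ comes from a job of level $k+1$ started at some time $s_{k+1}$. That job read the record of a level-$k$ job started at some time $s_k$, and so on down to level $1$. The times $s_1\le\dots\le s_{k+1}\le t$ are not random, and
\begin{equation}\label{eq:ages}
s_{i+1}-s_i\le2T_i\quad(1\le i\le k),\qquad\qquad t-s_{k+1}\le2T .
\end{equation}
We consider only these $k+1$ jobs. Write $s:=s_{k+1}$. Let $(H^*,p^*)$ be the certificate read by the last job, and let $U^*$ be that job's edge set after Step~1. Since $f_k=0$, the pair $(H^*,p^*)$ is a $0$-certificate. We need two facts about it.

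\begin{claim}\label{cl:complete}
With probability at least $3/4$, the set $U^*$ contains every edge of $G_s$ that is in $H^*$ or is open for $(H^*,p^*)$.
\end{claim}

\begin{claim}\label{cl:stale}
With probability at least $3/4$, we have $|H^*\setminus G_s|\le8\epsilon N$.
\end{claim}

\begin{proof}[Proof of the approximation guarantee of Theorem~\ref{thm:additive}]
With probability at least $1/2$, both events hold. Let $K$ consist of $H^*$ and the open edges of $G_s$. Then all but at most $8\epsilon N$ edges of $K$ lie in $U^*$, so Lemma~\ref{lem:apx} gives
\[
\mu(U^*)\ge(1-2\epsilon)\,\alpha(k)\,\mu(G_s)-8\epsilon N .
\]
There are at most $2T$ updates between times $s$ and $t$. Hence $|M_t|\ge(1-\epsilon)\mu(U^*)-2T$ and $\mu(G_s)\ge\mu(G_t)-2T$. Using $\mu(G_s)\le N/2$ and $T\le\epsilon N$, we get
\[
|M_t|\ge\alpha(k)\,\mu(G_t)-\tfrac32\epsilon N-8\epsilon N-4T\ge\alpha(k)\,\mu(G_t)-14\epsilon N .\qedhere
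\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:complete}]
Call a triple $(H,p,U)$ \emph{complete at time $\tau$} if $U$ contains every edge of $G_\tau$ that is in $H$ or is open for $(H,p)$. By \eqref{eq:ages},
\[
|G_{s_1}|\le|G_t|+2(k+1)T_1\le3Nr_0\le B_0 .
\]
So the record of level $0$ contains all of $G_{s_1}$, and it is complete at time $s_1$.

Step~1 turns a record that is complete at its time stamp into a triple that is complete at the job's start time. This is because it retains the edges that were not updated in between, and adds every edge whose last update was an insertion. Step~2 preserves completeness unless it truncates. Indeed, $H'\subseteq H\cup U$, and an edge that is open for $(H',p')$ is also open for $(H,p)$, since $H\subseteq H'$ and $p'\le p$.

It remains to bound the probability of truncation. Whatever the input of the level-$i$ job, Lemma~\ref{lem:extend}$(b)$ shows that the expected size of $U'$ before truncation is at most $N\beta+r_iN\beta^2\le2\beta^2Nr_i$. By Markov's inequality, the job truncates with probability at most $1/(4(k+1))$. A union bound over the $k$ levels finishes the proof.
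\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:stale}]
An edge added to the certificate at level $i$ belongs to $G_{s_i}$. If it is missing from $G_s$, then it lies in $G_{s_i}\setminus G_s$. This set is fixed, as the adversary is oblivious, and by \eqref{eq:ages} it has at most $2kT_i$ edges. By Lemma~\ref{lem:extend}$(a)$, level $i$ adds at most $2kT_i/r_i=2kT$ of them in expectation. Hence $\E|H^*\setminus G_s|\le2k^2T\le2\epsilon N$, and Markov's inequality applies.
\end{proof}

\subsection{The Update Time}

\begin{proof}[Proof of the update time of Theorem~\ref{thm:additive}]
In this proof, $\poly$ stands for $\poly(k,1/\epsilon,\log(ND))$. Every deficit is either $1$ or a root of a polynomial of degree at most two whose coefficients are rationals with $O(k+\log\beta)$ bits. So each comparison in $\Extend$ can be decided exactly, by squaring, in $\poly$ time. Each draw leads to at most $4\beta$ edges being examined.

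A job of level $i$ reads a certificate, at most $B_{i-1}$ further edges, and at most $2T_{i-1}$ updates from a log. On every run it therefore takes time
\[
(N\beta+B_{i-1}+2T_{i-1})\cdot\poly=Nr_{i-1}\cdot\poly=R\,T_i\cdot\poly ,
\]
where we used $N/T\le2(k+1)^2/\epsilon$. This is $R\cdot\poly$ for each of the $T_i$ updates over which the job is spread. At most $k+1$ jobs are running at any time, and all other work takes $\poly$ time per update. Finally, $R\le2D^{1/(k+1)}$.
\end{proof}

\subsection{From Additive to Multiplicative Error}\label{sec:hash}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D:=\min\{\Delta,\sqrt m\}$. For each power of two $N\le2n/\epsilon$, run $\Theta(\log n)$ independent copies of the following algorithm, and always output the largest of all the matchings.

Choose a uniformly random map $h$ from the vertices of $G$ to $\{1,\dots,N\}$. Let $G^h$ be the simple graph on $\{1,\dots,N\}$ whose edges are the pairs $h(u)h(v)$ with $uv\in G$ and $h(u)\ne h(v)$. For each edge of $G^h$, keep the list of its preimages in $G$, and let the first one represent it. An update to $G$ causes at most one update to $G^h$. The representatives of a matching of $G^h$ form a matching of $G$ of the same size. Run the algorithm of Theorem~\ref{thm:additive} on $G^h$, with $\epsilon^2$ in place of $\epsilon$.

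The total update time is $D^{1/(k+1)}\cdot\poly(k,1/\epsilon,\log n)$, as claimed.

Now fix a time, let $G$ be the current graph, and let $\mu:=\mu(G)$; we may assume $\mu\ge1$. Consider a copy with $\mu/\epsilon\le N<2\mu/\epsilon$. The endpoints of a maximum matching $M^*$ cover all edges of $G$, so $|G^h|\le2\mu\Delta\le N\Delta$. Also $|G^h|\le\min\{m,N^2\}\le N\sqrt m$. Thus $|G^h|\le ND$.

Call an edge of $M^*$ \emph{spoiled} if one of its endpoints has the same image under $h$ as another vertex matched by $M^*$. Each edge is spoiled with probability at most $4\mu/N\le4\epsilon$, and the unspoiled edges map to a matching of $G^h$. By Markov's inequality, $\mu(G^h)\ge(1-16\epsilon)\mu$ with probability at least $3/4$.

Once $h$ is fixed, so is the update sequence of $G^h$, and Theorem~\ref{thm:additive} applies. So with probability at least $3/8$, this copy has a matching of size at least
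\[
\alpha(k)(1-16\epsilon)\mu-14\epsilon^2N\ge(\alpha(k)-44\epsilon)\,\mu .
\]
With high probability, one of the $\Theta(\log n)$ copies for this $N$ succeeds. Rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Conclusion \& Open Problems}

The trade-off of \cite{BK22} follows from a primal-dual invariant, one inequality between consecutive levels, and a sampling argument in expectation. We chose the reserves so that they are easy to verify, and we did not optimize them.

\begin{open}
If general convex reserves are allowed, what is the smallest capacity of a $k$-schedule? In particular, can $2-\rho$ decay subexponentially in $k$?
\end{open}

\begin{open}
Can the ratios of Theorem~\ref{thm:main} be maintained deterministically in the same update time?
\end{open}

\end{document}
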